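\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tp}{\intercal}
\newcommand{\Pj}{\mathcal{P}}

\title{\bf Finite-Sample Post-Selective Inference for Arbitrary Targets and Selection Rules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Methods that reuse the selection data for conditional inference usually need Gaussian errors, a linear target and a tractable selection event. After the Group LASSO, these requirements lead to approximate inference for general targets and to a one-sided bound for the overall effect of a group. We give a finite-sample adjustment that removes all three. Its only input is the margin of the selection, a lower bound on how far the data must move to change the selected model. Any classical test or confidence set, run at an explicit level determined by the margin, is valid conditional on any selection event, however improbable. The level does not depend on the dimension or on the number of candidate models, and it tends to the nominal level as the margin grows. For Gaussian data it cannot be improved, and it shows that twice the univariate truncated Gaussian $p$-value is always valid. The same formula holds for independent observations with arbitrary distributions, where the margin counts replaced observations. For the Group LASSO we obtain closed-form margins, two-sided intervals for group effects with a matching lower bound, and model-free intervals that use neither splitting nor randomization.
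\end{abstract}

\section{Introduction}

Suppose that a rule $S$ selects a model from data $Y$, and that each outcome $s$ of the rule comes with a target $\theta_s$. The conditional approach to post-selective inference asks for a set $C$ with
\begin{equation}\label{goal}
\PP\big(\theta_s\in C \mid S(Y)=s\big)\ \ge\ 1-\alpha
\end{equation}
for every outcome of positive probability and every distribution under consideration \citep{fithian,lee,review}. Data splitting achieves \eqref{goal} in great generality, but it gives up information in both stages. It does so even when the selected model was never in doubt.

The usual alternative is to derive the law of a statistic given the selection event. This requires a parametric model, a way to remove nuisance parameters, and a usable description of the event. \citet{pmk} confronted these requirements for the Group LASSO, whose selection events are not polyhedral. They randomized the selection and approximated the resulting Gaussian likelihood, obtaining Bayesian inference for the selected coefficients and for functions of them. Their theory concerns posterior concentration, so \eqref{goal} was left open for these targets. They also pointed to the absence of an upper confidence bound for group effects, and proposed general non-affine penalties, non-Gaussian data and multi-stage selection as problems for further work.

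We address these questions together, without deriving a conditional law. Let $R$ be the distance, in units of the noise level, from the data to the nearest data set with a different selection. Any lower bound for this distance will do. Put
\begin{equation}\label{level}
a(r)=\alpha\,\Phi\Big(\frac r2-\frac{\log(1/\alpha)}{r}\Big)-\Phi\Big(-\frac r2-\frac{\log(1/\alpha)}{r}\Big),
\end{equation}
with $a(0)=0$ and $a(\infty)=\alpha$. Our main result is that \emph{any confidence set that ignores selection satisfies \eqref{goal} when it is computed at error level $a(R)$.} This holds for Gaussian data in every dimension. It also holds for $n$ independent observations with arbitrary distributions if we take $R=2K/\sqrt{n+1+\log n}$, where the selection survives the replacement of any $K$ observations.

Section~\ref{sec:related} reviews earlier work, and Section~\ref{sec:frame} defines margins. Section~\ref{sec:method} contains the Gaussian theorem, its optimality and its consequences for the Group LASSO. Section~\ref{sec:general} treats non-Gaussian data and randomized rules. Section~\ref{sec:large} studies the cost of the adjustment in large samples, and Section~\ref{sec:num} evaluates it numerically. All proofs are in the appendices.

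\section{Related Work and Contributions}\label{sec:related}

Let $y\in\RR^n$ be a response, let $X\in\RR^{n\times d}$ be a design, and let $\mathcal G$ partition the columns of $X$ into groups. The Group LASSO \citep{yuanlin} solves
\begin{equation}\label{glasso}
\operatorname*{minimize}_{\beta}\ \ \frac12\|y-X\beta\|^2+\sum_{g\in\mathcal G}\lambda_g\|\beta_g\|-\omega^\tp\beta ,
\end{equation}
where $\lambda_g>0$ and $\|\cdot\|$ is the Euclidean or operator norm. The usual estimator has $\omega=0$, while \citet{pmk} draw $\omega\sim\mathcal N(0,\Omega)$. We write $\widehat E$ for the union of the groups with a nonzero solution, $E$ for its observed value, and $\mathcal G_E$ for the selected groups.

\subsection{From Polyhedra to Arbitrary Events}

In the file drawer problem, a statistic $z\sim\mathcal N(\mu,1)$ is reported only if it exceeds a threshold. If it does so by $R$, the uniformly most powerful conditional $p$-value for $\mu\le0$ is
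\begin{equation}\label{filedrawer}
p_{\mathrm{FD}}(z,R)=\frac{\Phi(-z)}{\Phi(R-z)} .
\end{equation}
\citet{lee} reduce inference for a linear contrast after polyhedral selection to such a univariate truncation. The reduction conditions on the part of $y$ orthogonal to the contrast. It extends in principle to other events \citep{fithian}, but it relies on linearity of the target. \citet{sood} gives a version for $p$-values that have a suitable dominance property.

The closest predecessor of our work is \citet{terada}. For hypotheses and selection events of general shape, they propose a ratio of the form \eqref{filedrawer}, with signed distances estimated by a multiscale bootstrap. Their justification is asymptotic. It treats smooth or nearly flat boundaries, and selection probabilities that stay away from $0$ and $1$. We show that, for a valid naive $p$-value and a valid margin, twice this ratio is valid with none of these conditions.

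\subsection{Group Effects and Non-Gaussian Data}

Let $\Pj_L$ denote projection onto a subspace $L$, and let $\Pj_E$ denote projection onto $\operatorname{span}(X_E)$. If $y$ has mean $\mu$, the overall effect of a selected group is
\[
\mu_g=\|\Pj_{L_g}\mu\|,\qquad L_g=\operatorname{span}\big((I-\Pj_{E\setminus g})X_g\big).
\]
\citet{loftus} test $\mu_g=0$. \citet{yang} obtain a lower confidence bound by conditioning on the direction of $\Pj_{L_g}y$, and note that their argument does not give a two-sided interval. Two-sided inference is available if one randomizes the response and discards the information used for selection \citep{rasines}.

For non-Gaussian regression, conditional methods that reuse data are mostly justified by limit theorems \citep{trtw,tian,carving,huang,thinning}. Another line of work uses stability of the selection. \citet{zrnicjordan} enforce stability by randomization. \citet{zrnicfithian} exploit stability observed in the data, and obtain unconditional coverage. We know of no earlier finite-sample conditional guarantee that covers arbitrary targets and arbitrary independent data while leaving the selection rule unchanged.

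\subsection{Our method}

Our contributions are as follows.
\begin{enumerate}
\item The level \eqref{level} is valid for every test and every selection event in the Gaussian model (Theorem~\ref{thm:main}). Its worst-case conditional error is exactly $\alpha$ at every selection probability, and no larger monotone level is valid (Theorem~\ref{thm:opt}).
\item The same level is valid for arbitrary independent observations, with the best possible leading constant in the margin (Theorem~\ref{thm:indep}).
\item For the Group LASSO, margins are read off from a single fit. They give two-sided intervals for $\mu_g$, and the dependence of their length on the margin and the group size cannot be improved in general (Corollary~\ref{cor:group} and Proposition~\ref{prop:lower}). They also give model-free intervals of order $n^{-1/2}$, which reach the oracle length under standard conditions for consistent selection (Corollary~\ref{cor:wald}).
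\item For randomized rules, a reselection probability can replace the margin (Theorem~\ref{thm:rand}).
\end{enumerate}

Several ingredients come from elsewhere. Bounding a nuisance quantity, here the selection probability, before testing is in the spirit of \citet{bergerboos}. The function $a/\alpha$ is the privacy profile of the Gaussian mechanism \citep{balle}. The count $K$ is the distance to instability used in differential privacy \citep{dworklei,thakurta}, and \citet{rogers} use privacy to correct $p$-values unconditionally.

\section{Framework for Margin-Adjusted Inference}\label{sec:frame}

\subsection{Basic Setup}

Let $S$ take countably many values. Fix an outcome $s$, and write
\[
A=\{S(Y)=s\},\qquad \pi=\PP(A)>0 .
\]
All sets and functions are assumed measurable. We fix $\alpha\in(0,1)$ and put $\ell=\log(1/\alpha)$. If $S$ uses independent randomization, we condition on it until Section~\ref{sec:rand}.

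A \emph{naive $p$-value} is a statistic $p$ with $\PP(p\le t)\le t$ for all $t\in[0,1]$ and all distributions in the null hypothesis attached to $s$. \emph{Naive confidence sets} are sets $C(t)$, decreasing in $t$, with $\PP(\theta_s\notin C(t))\le t$. We take $C(0)$ to be the whole parameter space. These probabilities treat $s$ as fixed in advance. The null hypothesis may be composite, and the target may be any functional.

\subsection{Margins and the Selection Probability}

Let $y\sim\mathcal N_n(\mu,\sigma^2I)$ and let $L$ be a subspace, which may depend on $s$. A function $R\ge0$ is a \emph{margin along $L$} if
\begin{equation}\label{margin}
y\in A,\quad v\in L,\quad \|v\|<\sigma R(y)\qquad\Longrightarrow\qquad y+v\in A .
\end{equation}
Any smaller nonnegative function is also a margin, so an upper bound for $\sigma$ may be used. In a multi-stage selection, the event is an intersection of events for the separate stages, and the minimum of their margins is a margin.

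The level $\alpha\pi$ would give \eqref{goal} if $\pi$ were known. Margins carry information about $\pi$ through the Gaussian isoperimetric inequality \citep{sudakov,borell}. For a standard Gaussian measure $\gamma$ in any dimension, it states that
\begin{equation}\label{iso}
\Phi^{-1}(\gamma(A))\ \ge\ \Phi^{-1}(\gamma(B))+r
\end{equation}
whenever $A$ contains the open $r$-neighborhood of $B$. For $L=\RR^n$ and $B=A\cap\{R\ge r\}$, this reads
\begin{equation}\label{tail}
\PP\big(A\cap\{R\ge r\}\big)\ \le\ \Phi\big(\Phi^{-1}(\pi)-r\big),\qquad r>0 .
\end{equation}
The right side is $o(\pi)$ as $\pi\to0$. Thus, even conditional on an improbable selection, a large margin is unlikely. This is the only property of the model that our adjustment uses.

\section{Margin-Adjusted Methods}\label{sec:method}

\subsection{An Adjusted Level}

\begin{theorem}\label{thm:main}
Let $y\sim\mathcal N_n(\mu,\sigma^2I)$, let $A$ be any event of positive probability, and let $R$ be a margin along $L$. If the naive $p$-value $p$ is a function of $\Pj_Ly$, then under every distribution in the null hypothesis
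\[
\PP\big(p\le a(R)\mid A\big)\le\alpha .
\]
Likewise, naive confidence sets that are functions of $\Pj_Ly$ satisfy
\[
\PP\big(\theta_s\in C(a(R))\mid A\big)\ge1-\alpha .
\]
With $L=\RR^n$, this covers every naive procedure.
\end{theorem}

The margin and the naive procedure may depend on each other in any way. The next result describes the size of the adjustment.

\begin{proposition}\label{prop:props}
The function $a$ is continuous and strictly increasing, and
\begin{equation}\label{variational}
a(r)=\sup_{x\in\RR}\{\alpha\Phi(x)-\Phi(x-r)\}.
\end{equation}
With $\ell_2=\log(2/\alpha)$, it satisfies
\begin{equation}\label{abounds}
a(r)\ge\alpha-2\Phi(-r/2),\qquad a(r)\ge\tfrac14\exp\big(-\max\{2\ell_2,\ 4\ell_2^2/r^2\}\big).
\end{equation}
In the setting of Theorem~\ref{thm:main}, the statistic $p^\star=\inf_x\{p+\Phi(x-R)\}/\Phi(x)$ is a valid $p$-value conditional on $A$. For $0<p<1$ and $z=-\Phi^{-1}(p)$,
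\begin{equation}\label{sandwich}
p_{\mathrm{FD}}(z,R)\ \le\ p^\star\ \le\ 2\,p_{\mathrm{FD}}(z,R).
\end{equation}
\end{proposition}

No method can improve on $p_{\mathrm{FD}}$ in the file drawer problem. By \eqref{sandwich}, passing from that problem to an arbitrary hypothesis, event and dimension costs at most a factor of two in the $p$-value. The cost disappears as $R\to\infty$.

\subsection{Optimality of the Adjustment}

\begin{theorem}\label{thm:opt}
Let $y\sim\mathcal N(0,1)$, let $A$ be a half-line, and let $R$ be the distance to its endpoint.
\begin{enumerate}
\item[(i)] For every value of $\pi\in(0,1)$, some naive $p$-value has $\PP(p\le a(R)\mid A)=\alpha$.
\item[(ii)] Let $\tilde a\ge a$ be nondecreasing, with $\tilde a(r)>a(r)$ for some $r\in(0,\infty)$. Then there are a half-line and a naive $p$-value with $\PP(p\le\tilde a(R)\mid A)>\alpha$.
\end{enumerate}
\end{theorem}

\begin{remark}
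Some isoperimetric property is necessary for a result like Theorem~\ref{thm:main}. Suppose that, for a distribution on a metric space, the level $t>0$ may be used whenever the margin is at least $r$. Given $B$ with $0<\PP(B)\le t$, select on the $r$-neighborhood $B^r$, and let $p=\PP(B)$ on $B$ and $p=1$ elsewhere. Validity then forces $\PP(B^r)\ge\PP(B)/\alpha$.
\end{remark}

\subsection{Margins for the Group LASSO}

Let $\widehat\beta$ solve \eqref{glasso} with $\widehat E=E$. For $g\in\mathcal G_E$ and $h\notin\mathcal G_E$, define the size and the slack
\[
\gamma_g=\|\widehat\beta_g\|,\qquad \delta_h=\lambda_h-\|X_h^\tp(y-X\widehat\beta)+\omega_h\| .
\]
Let $s_g$ be the smallest singular value of $(I-\Pj_{E\setminus g})X_g$, and let $t_g=\|\Pj_{E\setminus g}X_g\|/s_g$. If $X_E$ is rank deficient or some slack vanishes, we set all margins to zero. Empty minima, and positive numbers divided by zero, are infinite.

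\begin{proposition}\label{prop:margin}
For every design and every $\omega$, the following are margins for $\{\widehat E=E\}$ along $\operatorname{span}(X_E)$ and along $L_g$, respectively:
\begin{align*}
R_E&=\frac1\sigma\min\Big\{\min_{g\in\mathcal G_E}s_g\gamma_g,\ \min_{h\notin\mathcal G_E}\frac{\delta_h}{\|\Pj_EX_h\|}\Big\},\\
R_g&=\frac1\sigma\min\Big\{s_g\gamma_g,\ \min_{g'\in\mathcal G_E\setminus\{g\}}\frac{s_{g'}\gamma_{g'}}{t_g},\ \min_{h\notin\mathcal G_E}\frac{\delta_h}{\|\Pj_EX_h\|}\Big\}.
\end{align*}
\end{proposition}

The procedure therefore has three steps: solve \eqref{glasso}, evaluate the margin, and run a classical analysis at level $a(R)$. The margin $R_E$ serves for any analysis based on the refitted least squares estimate, including confidence ellipsoids and inference for ratios of coefficients. The margin $R_g$ serves for targets within one group. When the groups are mutually orthogonal, $R_g=s_g\gamma_g/\sigma$, and borderline decisions about other groups cost nothing. Neither construction conditions on directions or subgradients.

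\subsection{Two-Sided Intervals for Group Effects}

Let $m=|g|$, $T=\|\Pj_{L_g}y\|^2/\sigma^2$ and $\widehat\nu=(T-m)_+$. Write $F_{m,\nu}$ for the distribution function of a chi-squared variable with $m$ degrees of freedom and noncentrality $\nu$.

\begin{corollary}\label{cor:group}
The interval
\[
C_g=\big\{\nu\ge0:\ a(R_g)/2\le F_{m,\nu}(T)\le1-a(R_g)/2\big\}
\]
satisfies $\PP(\mu_g^2/\sigma^2\in C_g\mid\widehat E=E)\ge1-\alpha$ for every $\mu\in\RR^n$. With $u=\log(2/a(R_g))$, every $\nu\in C_g$ obeys
\[
|\nu-\widehat\nu|\le4\sqrt{(m+2\widehat\nu)u}+12u .
\]
Moreover $u\le C_\alpha(1+R_g^{-2})$, where $C_\alpha$ depends only on $\alpha$.
\end{corollary}

For margins bounded away from zero, the length has the classical order $\sqrt{m+\widehat\nu}$. For small margins it grows by a factor $1/R_g$. The next result shows that this growth cannot be avoided, even by methods that do not use margins.

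\begin{proposition}\label{prop:lower}
Take a single group with $X=I_m$, $\sigma=1$, $\omega=0$ and $\lambda=\sqrt m+t$, where $1\le t\le\sqrt m$. Under $\mu=0$ and conditional on selection, the following hold uniformly in $m$ and $t$.
\begin{enumerate}
\item[(i)] The margin $R_g$ is of exact order $1/t$ in probability, and $C_g$ has length $O_P(t\sqrt m)$.
\item[(ii)] Every interval for $\mu_g^2$ with conditional coverage $1-\alpha$ at all $\mu$ has length at least $t\sqrt m/4$ with probability at least $1-3\alpha$.
\end{enumerate}
\end{proposition}

\section{Generalization to Other Distributions and Randomized Rules}\label{sec:general}

\subsection{Arbitrary Independent Observations}

Let $Y=(Y_1,\dots,Y_n)$ have independent components in arbitrary measurable spaces. An integer-valued function $K\ge0$ is a \emph{replacement margin} if, for $y\in A$, every data set that differs from $y$ in at most $K(y)$ components lies in $A$.

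\begin{theorem}\label{thm:indep}
Let $K$ be a replacement margin, and put
\[
R=\frac{2K}{\sqrt{n+1+\log n}} .
\]
Then the conclusions of Theorem~\ref{thm:main} hold for every product distribution, every event $A$ of positive probability and every naive procedure. If $2$ is replaced by a larger constant, they fail for all large $n$, even for independent fair coin tosses.
\end{theorem}

No moments or limit theorems are involved. The familiar concentration bounds for Hamming distance \citep{talagrand} are not enough here, because \eqref{tail} must be accurate relative to $\pi$ when $\pi$ is tiny. We prove the following analogue of \eqref{iso}.

\begin{proposition}\label{prop:hamming}
Let $\PP$ be a product of $n$ probability measures, and let $k\ge0$ be an integer. If $A$ contains every point within Hamming distance $k$ of $B$, then
\[
\Phi^{-1}(\PP(A))\ \ge\ \Phi^{-1}(\PP(B))+\frac{2k}{\sqrt{n+1+\log n}} .
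\]
\end{proposition}

For fair coin tosses, the exact isoperimetric profile is due to \citet{harper}. Our proof for general products uses induction on $n$ and the heat-flow argument of \citet{kimmilman} and \citet{mikulincer}.

To apply Theorem~\ref{thm:indep} to the Group LASSO, treat each row $(X_i,Y_i)$ as one component. Let $q=|E|$ and $M=1+\|\widehat\beta\|_1$. Let $\kappa$ be the smallest eigenvalue of $X_E^\tp X_E$, with $\kappa=\infty$ if $E$ is empty.

\begin{proposition}\label{prop:K}
Suppose that the rows take values in $[-1,1]^{d+1}$, and put $\Delta_k=2kM\sqrt q/(\kappa-kq)$. Let $K$ be the largest integer $k\le n$ such that $kq<\kappa$, $\Delta_k<\min_{g\in\mathcal G_E}\gamma_g$, and
\[
2kM\sqrt{|h|}+\big(\|X_h^\tp X_E\|+2k\sqrt{q|h|}\big)\Delta_k<\delta_h\qquad\text{for all }h\notin\mathcal G_E .
\]
Put $K=0$ if there is no such integer. Then $K$ is a replacement margin for $\{\widehat E=E\}$.
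\end{proposition}

Only the inputs to the selection rule need to be bounded. One may select with clipped data and conduct inference with the original data.

\subsection{Log-Concave Errors}

Euclidean margins can also be used with unbounded non-Gaussian errors. Let $F_0$ be the distribution function with density $e^{-|x|}/2$. Suppose that, for some $c>0$, the law of $y$ satisfies
\begin{equation}\label{cheeger}
F_0^{-1}(\PP(B^r))\ge F_0^{-1}(\PP(B))+cr\qquad\text{for all $B$ and }r>0 .
\end{equation}
By \citet{bh1,bh2}, this holds for every $n$, with $c=f(m_0)/\sqrt6$, when the errors are independent with a common log-concave density $f$ and median $m_0$.

\begin{proposition}\label{prop:cheeger}
Under \eqref{cheeger}, let $D\ge0$ be a lower bound for the Euclidean distance from $y$ to the complement of $A$. Every naive procedure is valid conditional on $A$ at the level $(\alpha-\sqrt\alpha\,e^{-cD/2})_+$.
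\end{proposition}

\subsection{Randomized Selection}\label{sec:rand}

Return to $y\sim\mathcal N_n(\mu,\sigma^2I)$. Suppose that $S$ depends on $y$ only through $y+\sigma\tau Z$, where $\tau>0$ and $Z$ is an independent standard Gaussian vector. Further independent randomness is allowed. This includes \eqref{glasso} with $\omega\sim\mathcal N(0,\Omega)$ whenever $\Omega\succeq\sigma^2\tau^2X^\tp X$. Define
\[
w(y)=\PP(S=s\mid y),\qquad R_\tau=\tau\,\Phi^{-1}(w(y)).
\]
The quantity $R_\tau$ is the radius used in randomized smoothing \citep{cohen}, and it may be negative. With $G(u)=\Phi(u/\tau)$, let
\[
N(b,u)=\int_0^\infty G(u+x)\,\phi(b+x)\,dx,\qquad D(b,u)=\int_{\RR} G(u+x)\,\phi(b+x)\,dx .
\]
The ratio $N(b,u)/D(b,u)$ is the exact $p$-value of the randomized file drawer problem. Set
\[
a_\tau(u)=\sup_{b\in\RR}\frac{\alpha D(b,u)-N(b,u)}{G(u)},\qquad a_\tau(\infty)=\alpha .
\]

\begin{theorem}\label{thm:rand}
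Every naive procedure based on $y$ is valid conditional on $\{S=s\}$ at the level $a_\tau(R_\tau)$. The function $a_\tau$ is nondecreasing and tends to $\alpha$ at infinity. If $\alpha\le1/2$, then
\[
-\Phi^{-1}\big(a_\tau(R_\tau)\big)\le\sqrt{2(1+\tau^{-2})\ell}+\tau^{-1}\sqrt{2\log(1/w(y))},
\]
and $\EE[\log(1/w(y))\mid S=s]\le\log(1/\pi)$.
\end{theorem}

The adjusted critical value thus has finite conditional expectation for every such rule. No description of the event is needed. A lower confidence bound for $w(y)$ from independent reruns may be substituted, and its error probability then adds to $\alpha$. One may also divide $\alpha$ between this set and the splitting set based on $y-\sigma Z/\tau$, and report their intersection.

\section{Large Sample Theory}\label{sec:large}

Coverage has required no asymptotics, so we use them here to study length. Fix $d$ and $c\in(0,1)$, take $\omega=0$, and let the $\lambda_g$ be arbitrary positive deterministic sequences. We consider two settings.
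\begin{itemize}
\item[(G)] $y\sim\mathcal N_n(\mu,\sigma^2I)$ with $\sigma$ fixed, and $X^\tp X/n$ has eigenvalues in $[c,1/c]$. Here $R_n=R_E$.
\item[(I)] The rows are independent and identically distributed on $[-1,1]^{d+1}$, with $\EE X_iX_i^\tp\succeq cI$ and $\operatorname{Var}(Y_i\mid X_i)\ge c$. Here $R_n$ is given by Theorem~\ref{thm:indep} and Proposition~\ref{prop:K}.
\end{itemize}

\begin{theorem}\label{thm:large}
(i) There is a constant $C$, depending only on $d$, $c$ and $\sigma$, such that in both settings
\[
\limsup_{n\to\infty}\ \sup\ \PP(R_n\le r)\le Cr\qquad\text{for all }r>0 .
\]
The supremum is over all penalties and all distributions allowed by the setting.

(ii) In (G), let $\mu=X\beta$ with $\beta$ fixed and $X^\tp X/n\to\Sigma$. In (I), fix the distribution, let $\Sigma=\EE X_iX_i^\tp$, and let $\beta$ be the population least squares coefficient. Let $E\ne\emptyset$ be the union of the groups with $\beta_g\ne0$. Suppose that $\lambda_g=\lambda_nc_g$ with fixed $c_g>0$, that $\sqrt n\ll\lambda_n\ll n$, and that
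\begin{equation}\label{irrep}
\big\|\Sigma_{hE}\Sigma_{EE}^{-1}\,(c_g\beta_g/\|\beta_g\|)_{g\in\mathcal G_E}\big\|<c_h\qquad\text{for all }h\notin\mathcal G_E .
\end{equation}
Then $a(R_n)\to\alpha$ in probability.
\end{theorem}

Condition \eqref{irrep} is the usual condition for consistent group selection \citep{bach}.

\begin{corollary}\label{cor:wald}
In setting (I), consider a coefficient of the population least squares fit on the selected covariates. Compute its usual sandwich Wald interval at error level $(a(R_n)-n^{-1/3})_+$. For $n\ge n_0(d,c)$, this interval satisfies \eqref{goal} for every distribution in (I), every choice of penalties and every $E$ of positive probability. Its length is $O_P(n^{-1/2})$ uniformly. Under the conditions of Theorem~\ref{thm:large}(ii), the ratio of its length to that of the unadjusted interval tends to one in probability.
\end{corollary}

The coverage statement assumes neither a linear model nor a lower bound on $\pi$. It is compatible with the impossibility of estimating post-selection distributions uniformly \citep{leebpotscher}, because no such distribution is estimated.

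\section{Numerical Illustration}\label{sec:num}

Table~\ref{tab} evaluates \eqref{level} for $90\%$ coverage. Its last row is the length of a two-sided normal interval at level $a(R)$, divided by the length at level $\alpha$. The entries do not depend on the design or on the selection rule.

\begin{table}[h]
\centering
\begin{tabular}{lcccccc}
\hline
Margin $R$ & $0.5$ & $1$ & $2$ & $3$ & $4$ & $5$\\
\hline
Level $a(R)$ & $6\times10^{-8}$ & $0.0010$ & $0.028$ & $0.065$ & $0.087$ & $0.096$\\
Relative length & $3.29$ & $1.99$ & $1.33$ & $1.12$ & $1.04$ & $1.01$\\
\hline
\end{tabular}
\caption{Cost of the adjustment for $\alpha=0.1$.}\label{tab}
\end{table}

For comparison, splitting information between selection and inference in the ratios $1{:}1$, $2{:}1$ and $9{:}1$, as in the application of \citet{pmk}, gives relative lengths $1.41$, $1.73$ and $3.16$. A margin of $2$ gives a shorter interval than all three, and the selection uses all of the data. A margin of $0.5$ gives a longer one.

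\section{Conclusion}

A lower bound on the distance to a different selection is enough to make classical inference conditionally valid. For a new penalty or a multi-stage pipeline, what remains is a deterministic perturbation bound such as Proposition~\ref{prop:margin} or~\ref{prop:K}.

The optimality in Theorem~\ref{thm:opt} is a worst-case statement. For one linear contrast with Gaussian errors, an exact pivot uses more of the geometry and can be more powerful. When many borderline decisions interact with the target, the margin is small and splitting can be preferable. Without randomization the expected length can be infinite, as it can for polyhedral intervals \citep{kivaranovic}. A natural next problem is to adapt to the shape of the event near the data while keeping validity for arbitrary targets.

\appendix

\section{Proofs for the adjusted level (Section~\ref{sec:method})}

We write the proofs for $p$-values. They use only that the events $\{p\le t\}$ increase in $t$ and have probability at most $t$, so they apply equally to the events $\{\theta_s\notin C(t)\}$.

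\begin{lemma}\label{lem:cal}
Let $F$ be a distribution function with a positive log-concave density $f$ on $\RR$. Put $a_F(r)=\sup_x\{\alpha F(x)-F(x-r)\}$ and $a_F(\infty)=\alpha$. Suppose that $R\ge0$ and
\[
\PP(A\cap\{R\ge r\})\le F(F^{-1}(\pi)-r)\qquad\text{for all }r>0 .
\]
Then $\PP(A\cap\{p\le a_F(R)\})\le\alpha\pi$ for every naive $p$-value.
\end{lemma}

\begin{proof}
The function $a_F$ is nondecreasing with values in $[0,\alpha]$, which settles the case $\pi=1$. Otherwise let $x=F^{-1}(\pi)$. The ratio $f(x-r)/f(x)$ is continuous in $r$, equals $1$ at $r=0$, and tends to $0$ as $r\to\infty$. Choose $r>0$ at which it equals $\alpha$.

By log-concavity, $f(x'-r)/f(x')$ is nondecreasing in $x'$. Hence $\alpha f(x')-f(x'-r)$ is nonnegative for $x'<x$ and nonpositive for $x'>x$. The supremum defining $a_F(r)$ is therefore attained at $x$, and
\[
a_F(r)=\alpha\pi-F(x-r).
\]
The number $r$ depends on the unknown $\pi$, but it is not random. If $p\le a_F(R)$, then either $p\le a_F(r)$ or $R\ge r$. Thus
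\[
\PP(A\cap\{p\le a_F(R)\})\le a_F(r)+F(x-r)=\alpha\pi.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We have $\phi(x-r)/\phi(x)=e^{rx-r^2/2}$. For $r>0$, the supremum in \eqref{variational} is thus attained only at
\[
x(r)=r/2-\ell/r,
\]
and $a_\Phi=a$. Condition on $(I-\Pj_L)y$. This does not change the law of $\Pj_Ly$, so $p$ remains valid. Inequality \eqref{iso} in the space $L$ gives \eqref{tail} for the conditional law. By Lemma~\ref{lem:cal},
\[
\PP\big(A\cap\{p\le a(R)\}\mid(I-\Pj_L)y\big)\le\alpha\,\PP\big(A\mid(I-\Pj_L)y\big),
\]
which is also true when the right side is zero. Take expectations.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:props}]
We have just proved \eqref{variational}. Differentiating \eqref{level} gives $a'(r)=\phi(x(r)-r)>0$, and the limits at $0$ and $\infty$ are $0$ and $\alpha$. The choice $x=r/2$ in \eqref{variational} gives the first bound in \eqref{abounds}.

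For the second bound, monotonicity lets us assume $r\le\sqrt{2\ell_2}$. Put $z=r/2+\ell_2/r\le2\ell_2/r$. The inequality $\Phi(x-r)\le e^{rx-r^2/2}\Phi(x)$ at $x=r-z$ gives $\Phi(-z)\le(\alpha/2)\Phi(r-z)$. Hence $a(r)\ge\Phi(-z)$. A Gaussian change of measure and the Cauchy--Schwarz inequality give $1/2\le e^{z^2/2}\Phi(-z)^{1/2}$, so $\Phi(-z)\ge e^{-z^2}/4$.

If $p^\star<\alpha$, then $p\le a(R)$ by \eqref{variational}. Thus $\PP(p^\star<\alpha\mid A)\le\alpha$ for every $\alpha$, and $p^\star$ is valid. The choice $x=R-z$ gives the upper bound in \eqref{sandwich}. For $x\le R-z$ we have $p/\Phi(x)\ge p_{\mathrm{FD}}$. For $x\ge R-z$ we have $\Phi(x-R)/\Phi(x)\ge p_{\mathrm{FD}}$, because this ratio is nondecreasing in $x$. This gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
Take $A=\{y>-x\}$, so that $\pi=\Phi(x)$ and $R=y+x$ on $A$. For $\eta\in(0,\pi)$, define $r_1>0$ by $\Phi(x-r_1)=\eta$, and let $B=A\cap\{R>r_1\}$. Set
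\[
p=\eta-\Phi(x-R)\ \text{ on }B,\qquad p=1\ \text{ elsewhere}.
\]
Then $\PP(B)=\eta$, and $p$ is uniform on $(0,\eta)$ conditional on $B$. So $p$ is a naive $p$-value.

For (i), take $\eta=\alpha\pi$. By \eqref{variational}, $p\le a(R)$ holds on $B$, and it fails on $A\setminus B$.

For (ii), monotonicity of $\tilde a$ and continuity of $a$ show that $\tilde a-a$ is bounded away from zero on some open interval in $(0,\infty)$. Pick $r_*$ in this interval and take $x=x(r_*)$. The function
\[
r\longmapsto a(r)-\alpha\Phi(x)+\Phi(x-r)
\]
is continuous and nonnegative on $[0,\infty]$, and it is positive at both endpoints. It vanishes only at $r_*$, since the maximizer $x(r)$ is unique and strictly increasing in $r$. Replacing $a$ by $\tilde a$ therefore gives a function bounded away from zero. So there are $\eta\in(\alpha\pi,\pi)$ and $\epsilon>0$ with
\begin{equation}\label{gap}
\eta-\Phi(x-r)\le\tilde a(r)-\epsilon\qquad\text{for all }r\ge0 .
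\end{equation}
With this $\eta$, the test rejects on all of $B$, and $\PP(B\mid A)=\eta/\pi>\alpha$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:margin}]
We may assume that $X_E$ has full column rank and that all slacks are positive. The problem \eqref{glasso} restricted to $E$ then has a unique solution $b$ for every response.

We use the following criterion. \emph{If every block of $b$ is nonzero and every slack computed from $b$ is positive, then $\widehat E=E$.} Indeed, $b$ padded with zeros satisfies the optimality conditions of the full problem. All solutions have the same fitted values, by strict convexity of the loss in $X\beta$. They therefore have the same slacks, vanish outside $E$, and agree with $b$ on $E$.

Replace $y$ by $y+v$. Let $\Delta$ be the change in $b$, and put $f=X_E\Delta$. The vector $X_E^\tp(y-X_Eb)+\omega_E$ is a subgradient of the penalty at $b$. Monotonicity of subgradients gives $f^\tp(v-f)\ge0$, and hence
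\begin{equation}\label{firm}
\|f\|^2+\|\Pj_Ev-f\|^2\le\|\Pj_Ev\|^2 .
\end{equation}
For $g\in\mathcal G_E$ we also have
\begin{equation}\label{block}
s_g\|\Delta_g\|\le\|(I-\Pj_{E\setminus g})f\|\le\|f\|.
\end{equation}
Let $v\in\operatorname{span}(X_E)$. By these two displays, $\gamma_g$ changes by at most $\|v\|/s_g$. The residual changes by $v-f\in\operatorname{span}(X_E)$, so $\delta_h$ changes by at most $\|\Pj_EX_h\|\,\|v\|$. The criterion shows that $R_E$ is a margin.

Now let $v\in L_g$. The vector $b_{E\setminus g}$ solves the problem restricted to $E\setminus g$ with response $y-X_gb_g$. The projection of this response by $\Pj_{E\setminus g}$ changes by $-\Pj_{E\setminus g}X_g\Delta_g$, which has norm at most $t_g\|v\|$. Apply \eqref{firm} to this smaller problem to get $\|X_{E\setminus g}\Delta_{E\setminus g}\|\le t_g\|v\|$. Projecting as in \eqref{block} gives $s_{g'}\|\Delta_{g'}\|\le t_g\|v\|$ for $g'\ne g$. Together with the previous bounds, this shows that $R_g$ is a margin.
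\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:group}]
If $X_E$ is rank deficient, then $C_g=[0,\infty)$. Otherwise $\dim L_g=m$, and for fixed $E$ the statistic $T$ has distribution function $F_{m,\nu}$ with $\nu=\mu_g^2/\sigma^2$. Coverage follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:margin}. The set is an interval because $F_{m,\nu}(T)$ decreases in $\nu$.

By \citet[Lemma~8.1]{birge}, a variable with law $F_{m,\nu}$ exceeds $m+\nu+2\sqrt{(m+2\nu)u}+2u$ with probability at most $e^{-u}$. It falls below $m+\nu-2\sqrt{(m+2\nu)u}$ with probability at most $e^{-u}$. Hence every $\nu\in C_g$ satisfies
\[
|\nu-\widehat\nu|\le2\sqrt{(m+2\nu)u}+2u\le2\sqrt{(m+2\widehat\nu)u}+\tfrac12|\nu-\widehat\nu|+6u .
\]
Rearranging gives the stated inequality. The bound on $u$ follows from \eqref{abounds}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
The selection event is $A=\{\|y\|>\lambda\}$, and $R_g=\|y\|-\lambda$.

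(i) Let $f$ be the conditional density of $R_g$ under $\mu=0$. Then
\[
-(\log f)'(r)=\lambda+r-\frac{m-1}{\lambda+r}\in[\,t,\ 2(t+r)+1\,].
\]
The lower bound gives $\PP(R_g>r\mid A)\le e^{-tr}$. The upper bound is at most $5t$ for $r\le1/t$, so $f\le f(0)\le6t$. Thus $tR_g$ and its reciprocal are bounded in probability. In Corollary~\ref{cor:group} we then have $u=O_P(t^2)$ and $\widehat\nu=O_P(m)$. The length is $O_P(t\sqrt m+t^2)=O_P(t\sqrt m)$.

(ii) Let $\nu=t\sqrt m/4$, and draw $\mu$ uniformly from the sphere of radius $\sqrt\nu$. The likelihood ratio of this mixture to $\mathcal N(0,I_m)$ is a function of $T=\|y\|^2$, namely
\[
\Lambda(T)=\sum_{k\ge0}\frac{(\nu T/4)^k}{k!\,(m/2)_k},
\]
where $(\cdot)_k$ is the rising factorial. Termwise differentiation gives $0\le\Lambda'\le\nu\Lambda/(2m)$. Under $\mu=0$, the logarithmic derivative of the density of $T$ on $(\lambda^2,\infty)$ is at most $-(1-m/\lambda^2)/2\le-t/(4\sqrt m)$. Given $A$, the variable $T-\lambda^2$ is therefore stochastically smaller than an exponential variable with rate $t/(4\sqrt m)=\nu/m$. It follows that
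\[
\EE_0[\Lambda(T)\mid A]\le2\Lambda(\lambda^2).
\]
So the likelihood ratio of the two conditional laws is at least $1/2$ on $A$. A valid interval misses $\nu$ with conditional probability at most $\alpha$ under the mixture, and hence at most $2\alpha$ under $\mu=0$. Under $\mu=0$ it misses $0$ with conditional probability at most $\alpha$.
\end{proof}

\section{Proofs for the generalizations (Section~\ref{sec:general})}

\begin{lemma}\label{lem:heat}
Let the random variable $U$ take values in an interval of length $\Delta$, and let $H(s)=\Phi^{-1}(\EE\,\Phi(U+s))$. Then $H'(s)\ge e^{-\Delta^2/8}$ for all $s$.
\end{lemma}

\begin{proof}
For $t\ge1$, put $F_t(x)=\EE\,\Phi((x+U)/\sqrt t)$ and $f_t=F_t'$. Define $x_t$ by $F_t(x_t)=F_1(s)$. The heat equation $\partial_tF_t=f_t'/2$ gives $\dot x_t=-f_t'(x_t)/(2f_t(x_t))$. Therefore
\[
\frac{d}{dt}\log f_t(x_t)=\frac12(\log f_t)''(x_t).
\]
Direct differentiation gives $(\log f_t)''(x)=-1/t+V/t^2$, where $V$ is the variance of $U$ after reweighting its law by $\phi((x+U)/\sqrt t)$. Since $V\le\Delta^2/4$,
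\[
\frac d{dt}\log\big(\sqrt t\,f_t(x_t)\big)\le\frac{\Delta^2}{8t^2}.
\]
As $U$ is bounded, $x_t/\sqrt t\to H(s)$ and $\sqrt t\,f_t(x_t)\to\phi(H(s))$ as $t\to\infty$. Integration over $[1,\infty)$ gives $\phi(H(s))\le e^{\Delta^2/8}f_1(s)$. Finally, $H'(s)=f_1(s)/\phi(H(s))$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:hamming}]
Let $v_1=1$ and $v_{n+1}=v_ne^{1/v_n}$. Then $v_n\ge n$. Using $e^x\le1+x+x^2$ on $[0,1]$, we get $v_{n+1}\le v_n+1+1/n$, and so $v_n\le n+1+\log n$. We prove the inequality with increment $2k/\sqrt{v_n}$, by induction on $n$ and for all $k$ at once.

The cases $k=0$ and $\PP(B)=0$ are trivial, so assume $k\ge1$ and $\PP(B)>0$. For $n=1$, the set $A$ is then the whole space. For $n\ge2$, put $\Delta=2/\sqrt{v_{n-1}}$. Let $A_x$ and $B_x$ be the sections at the value $x$ of the last coordinate, and let $\PP'$ be the law of the other coordinates. Define
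\[
u(x)=\Phi^{-1}(\PP'(B_x)),\qquad u^*=\sup_xu(x)>-\infty .
\]
The section $A_x$ contains all points within distance $k$ of $B_x$. For every $x'$, it also contains all points within distance $k-1$ of $B_{x'}$. By the induction hypothesis,
\[
\Phi^{-1}(\PP'(A_x))\ge\max\{u(x),\ u^*-\Delta\}+k\Delta .
\]
If $u^*=\infty$, then $\PP(A)=1$ and we are done. Otherwise $U=\max\{u(Y_n),u^*-\Delta\}$ lies in an interval of length $\Delta$. With $H$ as in Lemma~\ref{lem:heat}, Fubini's theorem gives
\[
\Phi^{-1}(\PP(A))\ge H(k\Delta),\qquad H(0)\ge\Phi^{-1}(\PP(B)).
\]
The lemma gives $H(k\Delta)-H(0)\ge k\Delta e^{-\Delta^2/8}=2k/\sqrt{v_n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:indep}]
Apply Proposition~\ref{prop:hamming} to $B=A\cap\{R\ge r\}$ with $k=\lceil r\sqrt{n+1+\log n}/2\rceil$. This gives \eqref{tail}, and Lemma~\ref{lem:cal} gives validity.

For sharpness, let $c>c'>2$ and $\tilde a(r)=a(c'r/2)$. Take $x$, $\eta$ and $\epsilon$ as in \eqref{gap}, and define $r_1$ by $\Phi(x-r_1)=\eta$. For fair coin tosses, let $A=\{\sum_iY_i>(n-x\sqrt n)/2\}$. Let $K$ be the largest replacement margin, and put $R'=2K/\sqrt n$. By the central limit theorem, $\PP(A)\to\Phi(x)$ and $\PP(A\cap\{R'>r\})\to\Phi(x-r)$ uniformly in $r>0$.

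On $B=A\cap\{R'>r_1\}$, let $p$ be the function $r\mapsto\PP(B\cap\{R'\le r\})$ evaluated at $R'$. Put $p=1$ elsewhere. This is a naive $p$-value. For large $n$, inequality \eqref{gap} shows that on $B$
\[
p\le\tilde a(R')\le a\big(cK/\sqrt{n+1+\log n}\big).
\]
Since $\PP(B\mid A)\to\eta/\Phi(x)>\alpha$, the constant $c$ is not valid.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:K}]
Let $k\ge1$ satisfy the stated conditions. Replace at most $k$ rows, and mark the new data by primes. Write $b=\widehat\beta_E$. Every old or new row has a residual of at most $M$ in absolute value at $b$. For a set $J$ of columns, the vector
\[
e_J=X_J'^{\,\tp}(y'-X_E'b)-X_J^\tp(y-X_Eb)
\]
therefore has norm at most $2kM\sqrt{|J|}$. Also $X_E'^{\,\tp}X_E'\succeq(\kappa-kq)I$, so the new restricted problem has a unique solution $b'$. Monotonicity of subgradients gives
\[
(\kappa-kq)\|b'-b\|^2\le e_E^\tp(b'-b),
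\]
so $\|b'-b\|\le\Delta_k$ and no selected block vanishes. The slack of group $h$ changes by at most $\|e_h\|+\|X_h'^{\,\tp}X_E'\|\Delta_k$, and $\|X_h'^{\,\tp}X_E'\|\le\|X_h^\tp X_E\|+2k\sqrt{q|h|}$. All slacks thus remain positive. The criterion in the proof of Proposition~\ref{prop:margin} applies.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cheeger}]
Apply Lemma~\ref{lem:cal} with $F=F_0$ and $R=cD$. For $r\ge\ell$, the choice $x=(r-\ell)/2$ gives $a_{F_0}(r)\ge\alpha-\sqrt\alpha\,e^{-r/2}$. For $r<\ell$, the stated level is zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
\emph{Step 1: monotonicity.} Write $g_u(x)=G(u+x)/G(u)$. Then
\[
a_\tau(u)=\sup_b\Big\{\alpha\int_{-\infty}^0g_u(x)\phi(b+x)\,dx-(1-\alpha)\int_0^\infty g_u(x)\phi(b+x)\,dx\Big\}.
\]
Since $G$ is log-concave, $g_u(x)$ is nondecreasing in $u$ for $x<0$ and nonincreasing in $u$ for $x>0$. Hence $a_\tau$ is nondecreasing. The display also gives $0\le a_\tau\le\alpha$, and the choice $b=u/2$ shows that $a_\tau(u)\to\alpha$. The case $\pi=1$ is now trivial, so assume $0<\pi<1$. Then $0<w<1$ everywhere.

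\emph{Step 2: reduction to one dimension.} The Neyman--Pearson lemma, applied to $\mathcal N(y,\sigma^2\tau^2I)$ and $\mathcal N(y',\sigma^2\tau^2I)$, gives $|R_\tau(y)-R_\tau(y')|\le\|y-y'\|/\sigma$. Let $\rho(b)$ be the lower $\Phi(b)$-quantile of $R_\tau$. By \eqref{iso}, $\rho$ is $1$-Lipschitz, and it is nondecreasing. For $W\sim\mathcal N(0,1)$, the variables $\rho(W)$ and $R_\tau$ have the same law. In particular $\pi=\EE\,G(\rho(W))$.

\emph{Step 3: choice of a splitting point.} Integration by parts shows that $\partial_b(\alpha D-N)$ equals
\[
J(b,u)=G(u)\phi(b)+(1-\alpha)\int_0^\infty G'(u+x)\phi(b+x)\,dx-\alpha\int_{-\infty}^0G'(u+x)\phi(b+x)\,dx .
\]
The ratio $J(b,u)/\phi(b)$ is strictly decreasing in $b$. A zero of $J(\cdot,u)$ therefore attains the supremum defining $a_\tau(u)$.

We claim that the continuous function $b\mapsto J(b,\rho(b))$ has a zero. At $b=0$ it is at least $(1-\alpha)G(\rho(0))\phi(0)>0$. For $b\ge3$, the first two terms of $J$ sum to at most $\phi(b)$. In the last term, keep only those $x$ with $\rho(b)+x\in[\rho(0)-2,\rho(0)-1]$. They are negative and satisfy $b+x\in[-2,b-1]$. Thus
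\[
J(b,\rho(b))\le\phi(b)-\alpha\{G(\rho(0)-1)-G(\rho(0)-2)\}\,\phi(b-1),
\]
which is negative for large $b$. Fix a zero $b$ and put $u=\rho(b)$.

\emph{Step 4: validity.} We have $\rho(b+x)\ge u+x$ for $x\le0$ and $\rho(b+x)\le u+x$ for $x\ge0$. Therefore
\begin{align*}
\alpha\pi-\EE[G(\rho(W));\,W>b]
&=\alpha\,\EE[G(\rho(W));\,W\le b]-(1-\alpha)\,\EE[G(\rho(W));\,W>b]\\
&\ge\alpha D(b,u)-N(b,u)=G(u)\,a_\tau(u).
\end{align*}
Split according to whether $R_\tau\le u$, and use $w=G(R_\tau)$:
\begin{align*}
\PP(S=s,\ p\le a_\tau(R_\tau))&=\EE[G(R_\tau);\,p\le a_\tau(R_\tau)]\\
&\le G(u)\,a_\tau(u)+\EE[G(\rho(W));\,W>b]\ \le\ \alpha\pi .
\end{align*}

\emph{Step 5: the critical value.} Now let $u$ be arbitrary. Put $k_u=G'(u)/G(u)$, $V=1+\tau^{-2}$ and $z=k_u+\sqrt{2V\ell}$. Since $-1\le(\log\Phi)''\le0$,
\[
k_ux-x^2/(2\tau^2)\le\log g_u(x)\le k_ux .
\]
Integrating these bounds gives
\[
\frac{N(z,u)}{G(u)\phi(z)}\le\frac1{\sqrt{2V\ell}},\qquad\frac{D(z,u)}{G(u)\phi(z)}\ge\sqrt{\frac{2\pi_0}{V}}\;e^{\ell},
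\]
where $\pi_0=3.14\ldots$ is the usual constant. For $\alpha\le1/2$ we obtain $N(z,u)\le\alpha D(z,u)/2$. Hence $a_\tau(u)\ge N(z,u)/G(u)\ge\Phi(-z)$.

Next, $\tau k_u=\EE[-W\mid W\le u/\tau]$. Jensen's inequality gives $e^{t\tau k_u}\le e^{t^2/2}/G(u)$ for every $t$. The choice $t=\tau k_u$ yields $\tau k_u\le\sqrt{2\log(1/G(u))}$, which proves the bound on the critical value. Finally, concavity of $w\mapsto w\log(1/w)$ gives $\EE[w\log(1/w)]/\pi\le\log(1/\pi)$.
\end{proof}

\section{Proofs for large samples (Section~\ref{sec:large})}

Below, $c'$ and $C$ denote positive constants that depend only on $d$, $c$ and $\sigma$. We work on the event that the eigenvalues of $X^\tp X/n$ lie in $[c/2,C]$. It always holds in (G), and its probability tends to one uniformly in (I). Put
\[
D_n=\min\Big\{\sqrt n\min_{g\in\mathcal G_E}\gamma_g,\ \ n^{-1/2}\min_{h\notin\mathcal G_E}\delta_h\Big\}.
\]

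\begin{proof}[Proof of Theorem~\ref{thm:large}]
We first claim that
\begin{equation}\label{RD}
R_n\ge c'\min\{D_n,\sqrt n\}-2/\sqrt n .
\end{equation}
In (G), this follows from $s_g\ge c'\sqrt n$ and $\|X_h\|\le C\sqrt n$. In (I), comparing $y$ with the zero response in \eqref{firm} gives $\|X\widehat\beta\|\le\|y\|\le\sqrt n$, so $M\le C$. For $k\le cn/(4d)$ we then have $\Delta_k\le Ck/n$, and the left side of the display in Proposition~\ref{prop:K} is at most $Ck$. Hence $K\ge c'\sqrt n\min\{D_n,\sqrt n\}-1$, which gives \eqref{RD}.

(i) Given $X$ and the penalties, the selection is a function of $U=X^\tp y/\sqrt n$. It is semialgebraic jointly in $U$, $X^\tp X/n$ and the scaled penalties. By the Tarski--Seidenberg theorem, the boundaries of all selection regions in $\RR^d$ lie in the zero set $\mathcal Z$ of a nonzero polynomial whose degree is bounded in terms of $d$.

We show that $\operatorname{dist}(U,\mathcal Z)\le CD_n$. Subtracting $X_g\widehat\beta_g$ from $y$ removes group $g$, because the optimality conditions then hold with that block set to zero and the same residual. This moves $U$ by at most $C\sqrt n\gamma_g$. For $h\notin\mathcal G_E$, adding $(I-\Pj_E)X_hv$ to $y$ leaves the restricted solution unchanged and shifts the score of group $h$ by $X_h^\tp(I-\Pj_E)X_hv$. This matrix has eigenvalues at least $cn/2$. For any $\epsilon>0$, we can thus make the slack negative while moving $U$ by at most $C(\delta_h+\epsilon)/\sqrt n$. Both changes alter the selection, so the segment from $U$ to its new value meets $\mathcal Z$.

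By \citet{wongkew}, for $r\le1$ the $r$-neighborhood of $\mathcal Z$ has volume at most $Cr$ inside any unit ball. Cover $\RR^d$ by a lattice of such balls and sum. This shows that the neighborhood has probability at most $Cr$ under any Gaussian law whose covariance has eigenvalues in $[c',C]$. In (G), $U$ has such a law. In (I), given $X$, the vector $U$ is a sum of independent terms of size $O(n^{-1/2})$, and its covariance has eigenvalues in $[c',C]$. By the Lindeberg theorem, applied along arbitrary sequences of designs and distributions, its Prokhorov distance from the matching Gaussian law tends to zero uniformly. In both cases $\PP(D_n\le r)\le Cr+o(1)$ uniformly. Now use \eqref{RD}.

(ii) Let $e=y-X\beta$, so that $X^\tp e=O_P(\sqrt n)$. The solution restricted to $E$ satisfies
\[
b-\beta_E=(X_E^\tp X_E)^{-1}(X_E^\tp e-\xi),
\]
where $\xi$ is a subgradient of the penalty and $\|\xi\|=O(\lambda_n)$. Thus $b\to\beta_E$ and $\xi_g/\lambda_n\to c_g\beta_g/\|\beta_g\|$ in probability. It follows that $X_h^\tp(y-X_Eb)/\lambda_n$ converges in probability to the vector inside the norm in \eqref{irrep}. Hence $\widehat E=E$ with probability tending to one, and $\gamma_g$ and $\delta_h/\lambda_n$ have positive limits. So $D_n\to\infty$, and \eqref{RD} completes the proof.
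\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:wald}]
Fix $E$ and a coefficient. Its least squares estimate and its sandwich variance estimate are smooth functions of finitely many bounded sample moments. Near the population moments their derivatives are uniformly bounded, and the population sandwich variance lies in $[c',C]$. By Hoeffding's inequality and a Taylor expansion, the Wald statistic differs from a standardized sum of bounded independent variables by $O(n^{-1/2}\log n)$, outside an event of probability $O(n^{-1})$. The Berry--Esseen theorem then bounds its Kolmogorov distance from $\Phi$ by $Cn^{-1/2}\log n$.

For $n\ge n_0$, the Wald intervals at levels $(t-n^{-1/3})_+$ are therefore naive confidence sets, and Theorem~\ref{thm:indep} gives coverage. By Theorem~\ref{thm:large}(i), the adjusted level is bounded away from zero in probability, uniformly, which gives the order of the length. Under the conditions of part (ii) it tends to $\alpha$, which gives the last claim.
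\end{proof}

\end{document}
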